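# Exact Gál–Koksma normalizations for all moments, for stationary sequences, and for pairwise independent events

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee determined the normalizations that are universally valid in the Gál–Koksma lemma under a linear second-moment bound. We solve the same problem for every moment $p>1$ and a general block modulus. We also solve it for stationary sequences, where the criterion is different. In particular, Cuny's bound $\sqrt N\log N(\log\log N)^{1/2+\varepsilon}$ for ergodic sums of linear variance fails at $\varepsilon=0$. Finally, both second-moment criteria remain necessary for triplewise independent sequences with prescribed marginals.

## 1. Previously known results

Throughout, $H:[1,\infty)\to[1,\infty)$ is non-decreasing and $H_r=H(2^r)$.

Let $F_k\ge0$ be measurable functions and let $0\le f_k\le g_k$ be numbers. Put $\Phi(N)=\sum_{k\le N}g_k$ and $D_N=\sum_{k\le N}(F_k-f_k)$. Assume that $\Phi(N)\to\infty$ and $\|D_n-D_m\|_2^2\le K(\Phi(n)-\Phi(m))$. Sharpening the Gál–Koksma lemma ([GK], [Ha, Lemma 1.5]), Lee [Le] proved that
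$$D_N=O\Big(H(\Phi(N)+1)+\max_{k\le N}f_k+1\Big)\quad\text{a.e.}$$
holds for all such systems if and only if
$$\sum_{r\ge1}\frac{2^rr^2}{H_r^2}<\infty. \tag{L}$$
The counterexamples come from Tandori's bounded orthonormal systems [Ta]. For other moments and block bounds, sufficient conditions go back to [GK] and Móricz [Mo].

Now let $T$ preserve a probability measure and put $S_nf=\sum_{j<n}f\circ T^j$. Building on [DL] and [ZW], Cuny [C1, Theorem 4.5] proved that $\|S_nf\|_2=O(\sqrt n)$ implies
$$S_Nf=o\big(\sqrt N\log N(\log\log N)^{\beta}\big)\quad\text{a.e., for every }\beta>1/2. \tag{1}$$
In [C2] he obtained optimal rates for functions in the ranges of certain operators. I know of no earlier proof that (1) is sharp under its own hypothesis.

For limited independence, Narayanan [Na] constructed, for each $n$, a triplewise independent $\pm1$ walk of length $n$ with expected maximum of order $\sqrt n\log n$.

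## 2. New results

Fix $1<p<\infty$. A *modulus* is a non-decreasing function $\omega:[1,\infty)\to(0,\infty)$ such that $\omega(t)/t$ is non-increasing.

A *$(p,\omega)$-system* consists of real measurable functions $X_k$ on a finite measure space and numbers $g_k\ge0$, with $X_k\ge-g_k$ and $\Phi(N)=\sum_{k\le N}g_k\to\infty$. We require that $D_N=\sum_{k\le N}X_k$ satisfy
$$\|D_n-D_m\|_p\le K\,\omega\big(1+\Phi(n)-\Phi(m)\big)\qquad(1\le m<n).$$
Lee's systems are $(2,\sqrt t)$-systems.

For integers $s\ge0$ put $b_s=2^{-s/p}\omega(2^s)$, and write $b(J)=\sum_{s\in J}b_s$. For $r\ge1$ define
$$\sigma_r=\min(r,\lceil\log_2H_r\rceil),\qquad I_r=\{\sigma_r,\dots,r\},\qquad B_r=b(I_r),\qquad \tau_r=2^r\Big(\frac{B_r}{H_r}\Big)^p .$$

**Theorem 1 (all moments and moduli).**

(a) If $\sum_r\tau_r<\infty$, then every $(p,\omega)$-system satisfies $D_N=o(H(\Phi(N)))$ a.e.

(b) Suppose that $\sum_r\tau_r=\infty$, and that either $H(t)=o(t)$ or $\omega(t)=O(t^\theta)$ for some $\theta<1$. Then there is a $(p,\omega)$-system on a probability space with $g_k=1$, $|X_k|\le1$, $\mathbb EX_k=0$ and $\limsup|D_N|/H(N)=\infty$ a.s.

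For $p=2$ and $\omega(t)=\sqrt t$ the criterion is (L). Even in this case, (a) replaces $O$ by $o$ and removes the term $\max f_k$.

Call a modulus *regular* if, for some $0<\theta_0\le\theta<1$ and some $C$,
$$C^{-1}(t/u)^{\theta_0}\le\omega(t)/\omega(u)\le C(t/u)^\theta\qquad(t\ge u\ge1).$$
For stationary sequences we treat two classes of functions. For each we partition the indices $r\ge1$ into *cells*.

* **One-sided case:** $f\in L^p$ is bounded below. A cell consists of all $r$ with given values of $\lfloor\log_2r\rfloor$ and $\lfloor\log_2B_r\rfloor$.
* **Unrestricted case:** $f\in L^p$ is any real function. Here we set $\sigma_r=0$ in the definitions of $I_r,B_r,\tau_r$. A cell consists of all $r$ with a given value of $\lfloor\log_2B_r\rfloor$.

**Theorem 2 (stationary sequences).** Let $\omega$ be regular. In either case consider the condition
$$\sum_{\text{cells }G}\ \sup_{r\in G}\tau_r<\infty. \tag{2}$$

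(a) Suppose (2) holds. For every probability-preserving $T$ and every $f$ in the class with $\|S_nf\|_p=O(\omega(n))$, we have $S_Nf=o(H(N))$ a.e.

(b) Suppose (2) fails. Then *every* ergodic invertible measure-preserving transformation of a non-atomic standard probability space admits an $f$ with $\|S_nf\|_p=O(\omega(n))$ and $\limsup|S_Nf|/H(N)=\infty$ a.e. In the one-sided case one can take $|f|\le1$.

For $\omega(t)=t^\alpha$ with $0<\alpha<1$, the criteria are the convergence of the following series, as checked in Section 3.

| | All systems | Stationary, one-sided |
|---|---|---|
| $\alpha>1/p$ | $\sum_r2^{\alpha pr}/H_r^p$ | the same |
| $\alpha=1/p$ | $\sum_r2^rr^p/H_r^p$ | $\sum_k\max_{2^k\le r<2^{k+1}}2^rr^p/H_r^p$ |
| $\alpha<1/p$ | $\sum_r2^r/H_r^{p+1-\alpha p}$ | the same |

In the first two rows the unrestricted stationary criterion equals the one-sided one. The stationary counterpart of (L) is therefore
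$$\sum_{k\ge0}\ \max_{2^k\le r<2^{k+1}}\frac{2^rr^2}{H_r^2}<\infty. \tag{S}$$
In particular (1) fails at $\beta=1/2$, even with $O$ in place of $o$. The next theorem shows that it fails for a mixing sequence of fair signs, any three of which are independent.

**Theorem 3 (limited independence).**

(a) Fix any numbers $\pi_k\in[0,1]$ with $\Phi(N)=\sum_{k\le N}\pi_k(1-\pi_k)\to\infty$. If (L) holds, then all pairwise independent events $A_k$ with $\mathbb P(A_k)=\pi_k$ satisfy
$$\frac{1}{H(\Phi(N))}\Big|\sum_{k\le N}(1_{A_k}-\pi_k)\Big|\to0\quad\text{a.s.}$$
If (L) fails, there are triplewise independent events with these probabilities for which the limsup of this ratio is a.s. infinite.

(b) Fix any law $\nu$ on $\mathbb R$ with mean zero and finite positive variance. If (S) holds, then every strictly stationary pairwise independent sequence $(V_n)$ with marginal $\nu$ satisfies $V_1+\dots+V_N=o(H(N))$ a.s. If (S) fails, there is a strictly stationary triplewise independent sequence with marginal $\nu$ such that
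$$\limsup_N|V_1+\dots+V_N|/H(N)=\infty\quad\text{a.s.}$$
This sequence is a factor of an i.i.d. process.

"Triplewise" cannot be strengthened to "four-wise" in (a). For four-wise independent events, Theorem 1 with $p=4$ and $\omega(t)=\sqrt t$ gives the error $o(\Phi^{1/2}(\log\Phi)^{1/4+\varepsilon})$.

**Sources of the methods.** The upper bounds use classical dyadic chaining. Applying the maximal ergodic theorem to each dyadic level is an idea found in [C3]. Randomly translated peaks are in the spirit of Menshov [Me] and [Na]. Lemma 6 uses the sine device from Krivine's proof of Grothendieck's inequality [Kr]. The main new step in Theorem 2 is that, under stationarity, peaks at different time scales must share the available dyadic levels. Lemma 5 allocates these levels.

The proofs use only textbook results. Constants $C$ may change from line to line.

## 3. Preliminaries

We use three elementary facts.

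**(F1)** For all $s$, $\ 1/2\le b_{s+1}/b_s\le2$.

**(F2)** Outside the unrestricted case, if $(\tau_r)$ is bounded, then $\sigma_r\ge r/(p+2)$ for large $r$. In particular $H(t)\to\infty$.

Indeed, if $\sigma_r<r$, then $H_r\le2^{\sigma_r}$ and $B_r\ge\omega(1)2^{-\sigma_r/p}$. Hence $\tau_r\ge\omega(1)^p2^{r-(p+1)\sigma_r}$.

**(F3)** Suppose $\omega(t)=O(t^\theta)$ with $\theta<1$. Fix $\gamma$ with $\max(\theta,1/p)<\gamma<1$, and call $r$ *negligible* if $H_r>2^{\gamma r}$. Then the sum of $\tau_r$ over negligible $r$ is finite.

This follows from $2^{r/p}B_r\le C(r+1)2^{r\max(\theta,1/p)}$.

We can now check the table. Negligible indices contribute a finite amount to every series involved, so we discard them.

* If $\alpha>1/p$, then $B_r\asymp2^{(\alpha-1/p)r}$, and cells have bounded cardinality.
* If $\alpha=1/p$, then $b_s=1$ and $(1-\gamma)r\le B_r\le r+1$.
* If $\alpha<1/p$, then in the one-sided case $B_r\asymp H_r^{\alpha-1/p}$. Within a cell, $\tau_r$ is comparable to a fixed multiple of $2^r$, so its sum is comparable to its maximum.

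## 4. The upper bounds

For a function $Z$ on $[0,\infty)$ with $Z(0)=0$, put
$$\Delta_{R,s}=\max_{0\le i<2^{R-s}}|Z((i+1)2^s)-Z(i2^s)|\qquad(0\le s\le R).$$
By binary expansion, $|Z|\le\sum_{s=u}^R\Delta_{R,s}$ at every multiple of $2^u$ in $[0,2^R]$. If $Z(t)+t$ is non-decreasing, passing to the other points of $[0,2^R]$ costs at most $2^u$.

Fix an integer $d\ge0$. For $r$ with $\sigma_r\ge d$ put
$$\tilde I_r=\{\sigma_r-d,\dots,r+2\},\qquad M_r=\sum_{s\in\tilde I_r}\Delta_{r+2,s}.$$
By (F1), $b(\tilde I_r)\le C_dB_r$. Since $2^{\sigma_r}\le2H_r$, whenever $Z(t)+t$ is non-decreasing we have
$$\sup_{t\le2^{r+2}}|Z(t)|\le M_r+2^{1-d}H_r. \tag{3}$$

### Proof of Theorem 1(a)

By (F2), $H\to\infty$, so we may replace $X_1$ by $0$. The moment hypothesis then holds for $m=0$ too, with $D_0=\Phi(0)=0$.

Put $t_n=\Phi(n)+1-2^{-n}$. This sequence is strictly increasing and $t_0=0$. Set $Z(t_n)=D_n$ and interpolate linearly. Since $X_n\ge-g_n$, the function $Z(t)+t$ is non-decreasing.

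We claim that the increment of $Z$ over an interval of length $\ell\ge1$ has $L^p$ norm at most $6K\omega(\ell)$. Split the interval into at most one piece whose endpoints are nodes $t_n$, and at most two pieces contained in single gaps between nodes. The first piece contributes at most $K\omega(1+\ell)\le2K\omega(\ell)$. A piece inside a gap of length $y$ contributes at most
$$K\min(1,\ell/y)\,\omega(1+y)\le2K\omega(\ell).$$
This proves the claim.

Bounding a maximum by an $\ell^p$ sum now gives
$$\|\Delta_{R,s}\|_p\le6K2^{(R-s)/p}\omega(2^s)=6K2^{R/p}b_s .$$
Hence $\|M_r/H_r\|_p^p\le C_d\tau_r$, and so $M_r/H_r\to0$ a.e. Since $d$ is arbitrary, (3) gives $\sup_{t\le2^{r+2}}|Z(t)|=o(H_r)$ a.e.

Finally, if $2^r\le\Phi(N)<2^{r+1}$, then $t_N\le2^{r+2}$ and $H(\Phi(N))\ge H_r$. ∎

### Proof of Theorem 2(a)

Let $\mu$ be the invariant measure, and suppose $\|S_nf\|_p\le K\omega(n)$. Let $Z$ be the linear interpolation of $n\mapsto S_nf$.

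In the one-sided case, scale $f$ so that $f\ge-1$. Then (3) applies for every $d$ and all large $r$, by (F2). In the unrestricted case take $d=0$; then $\max_{N\le2^{r+2}}|S_Nf|\le M_r$ directly. In both cases it suffices to prove $M_r=o(H_r)$ a.e. for fixed $d$.

Put $W_s=\sup_{R\ge s}2^{-R/p}\Delta_{R,s}$. Then
$$W_s^p\le2^{-s}\sup_{m\ge1}\frac1m\sum_{i<m}|S_{2^s}f|^p\circ T^{i2^s}.$$
The maximal ergodic inequality for $T^{2^s}$ gives $\mu(W_s>x)\le(Kb_s/x)^p$. Let $p'=p/(p-1)$. Integrating $\min(\mu(E),(Kb_s/x)^p)$ over $x>0$ shows that
$$\int_EW_s\,d\mu\le p'Kb_s\,\mu(E)^{1/p'}$$
for every measurable $E$. Sum this over $s$ in a set $U$, with $E=\{\sum_{s\in U}W_s>x\}$. We obtain
$$\mu\Big(\sum_{s\in U}W_s>x\Big)\le\Big(\frac{p'K\,b(U)}x\Big)^p. \tag{4}$$

For a finite set $G$ of indices put $U_G=\bigcup_{r\in G}\tilde I_r$. For $r\in G$ we have $M_r\le2^{(r+2)/p}\sum_{s\in U_G}W_s$. Therefore
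$$\mu(\exists r\in G:\ M_r>\varepsilon H_r)\le C\varepsilon^{-p}\,b(U_G)^p\max_{r\in G}\frac{2^r}{H_r^p}. \tag{5}$$
Applying (5) to singletons, together with (F3) and Borel–Cantelli, disposes of the negligible indices.

Let $G$ be a finite cell with its negligible indices removed. We claim that
$$b(U_G)\le C_d\min_{r\in G}B_r. \tag{6}$$
The values of $B_r$ on $G$ differ by at most a factor $2$. In the unrestricted case the intervals $\tilde I_r$ are nested, so (6) follows.

In the one-sided case, $G\subset[2^k,2^{k+1})$ for some $k$. Each $I_r$ with $r\in G$ contains at least $m=\lceil(1-\gamma)2^k\rceil$ consecutive integers. It therefore contains one of the at most $1+2/(1-\gamma)$ multiples of $m$ in $[0,2^{k+1})$. A finite union of intervals with a common point is the union of at most two of them. So $U_G$ is the union of boundedly many $\tilde I_r$, which proves (6).

By (6), the right side of (5) is at most $C_d\varepsilon^{-p}\max_G\tau_r$. If all cells are finite, (2) and Borel–Cantelli finish the proof.

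An infinite cell occurs only in the unrestricted case with $\sum_sb_s<\infty$. Then (2) gives $H_r\ge c2^{r/p}$, and (4) gives $\sum_sW_s<\infty$ a.e. For each fixed $s$ we have $2^{-R/p}\Delta_{R,s}\to0$ a.e., because $h\circ T^n=o(n^{1/p})$ a.e. for every $h\in L^p$. Dominated convergence in $s$ gives $M_r=o(2^{r/p})=o(H_r)$ a.e. ∎

## 5. Peaks, and the proof of Theorem 1(b)

For a finitely supported $\varphi:\mathbb Z\to\mathbb R$ write $\nabla_n\varphi(x)=\varphi(x+n)-\varphi(x)$ and $\widehat\varphi(\xi)=\sum_x\varphi(x)e^{ix\xi}$. Let
$$\Lambda_L(x)=(1-|x|/L)_+,\qquad \kappa(y)=\min(y,1/y).$$
Note that $\sum_s\kappa(2^sy)\le4$ for all $y>0$.

Given $r\ge3$, a non-empty set $J\subset I_r$ and an integer $\lambda\ge1$, define a *weight* $w$ and a *peak* $\varphi$ by
$$w=\frac{b(J)}{\lambda^2H_r},\qquad \varphi=\lambda H_r\sum_{s\in J}\frac{b_s}{b(J)}\Lambda_{L_s},\qquad L_s=\min(\lambda2^s,2^{r-3}).$$

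**Lemma 4.** The following hold, with an absolute constant $C$.

1. $\varphi(0)=\lambda H_r$, and $\varphi(x)=0$ for $|x|\ge2^{r-3}$.
2. $w\|\nabla_n\varphi\|_{\ell^p}\le C\sum_{s\in J}\omega(2^s)\min(1,n2^{-s})$ for all $n\ge1$.
3. Outside the unrestricted case, $\lambda H_r\le2^{r-3}$ implies $|\nabla_1\varphi|\le1$.
4. If all $b_s=1$, then $w|\widehat{\nabla_1\varphi}(\xi)|\le C\sum_{s\in J}\kappa(2^s|\xi|)$ for $0<|\xi|\le\pi$.

*Proof.* Part 1 is clear. We have $w\varphi=\lambda^{-1}\sum_{s\in J}b_s\Lambda_{L_s}$ and $2^s/8\le L_s\le\lambda2^s$.

The function $\nabla_n\Lambda_L$ has at most $4L$ non-zero values, each of size at most $\min(1,n/L)$. Since $\lambda^{1/p-1}\le1$, this gives part 2.

Under the hypothesis of part 3, every $s\in I_r$ has $2^s\ge H_r$. Hence $L_s\ge\lambda H_r$, and $\varphi$ is a convex combination of functions with slopes at most $1$ in absolute value.

For part 4, the formula for the Fejér kernel gives
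$$|\widehat{\nabla_1\Lambda_L}(\xi)|=\frac{2\sin^2(L\xi/2)}{L|\sin(\xi/2)|}\le2\pi\kappa(L|\xi|),$$
and $\kappa(L_s|\xi|)\le8\lambda\kappa(2^s|\xi|)$. ∎

### Proof of Theorem 1(b)

**Choice of levels.** Fix $0<\varepsilon<\min(1/p,1-1/p)$ and put
$$J_r=\{s\in I_r:\ b_t\le2^{\varepsilon|t-s|}b_s\text{ for all }t\in I_r\}.$$
Given $t\in I_r$, choose $s\in I_r$ maximizing $b_s2^{-\varepsilon|s-t|}$. Then $s\in J_r$ by the triangle inequality, and $b_t\le2^{-\varepsilon|s-t|}b_s$. Summing over $t$ gives $B_r\le Cb(J_r)$.

For $s<t$ in $J_r$ we have
$$2^{(1/p-\varepsilon)(t-s)}\le\frac{\omega(2^t)}{\omega(2^s)}\le2^{(1/p+\varepsilon)(t-s)}.$$
So along $J_r$ the numbers $\omega(2^s)$ increase geometrically, and the numbers $2^{-s}\omega(2^s)$ decrease geometrically. Summing separately over $2^s\le n$ and $2^s>n$ gives
$$\sum_{s\in J_r}\omega(2^s)\min(1,n2^{-s})\le C\omega(n). \tag{7}$$

**Construction.** By hypothesis, and by (F3) if needed, $\sum\tau_r$ diverges along a set of indices on which $H_r/2^r\to0$. Let $w_r$ and $\varphi_r$ denote the weight and peak for $(r,J_r,\lambda)$. For fixed $\lambda$ we have $2^rw_r^p\ge c\lambda^{-2p}\tau_r$. We can therefore choose successive disjoint finite sets $P_1,P_2,\dots$ of indices such that, using the parameter $\lambda$ for $r\in P_\lambda$,
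$$\lambda H_r\le2^{r-3}\quad(r\in P_\lambda),\qquad\sum_{r\in P_\lambda}\delta_r\ge1,\quad\text{where }\delta_r=\min(1,2^rw_r^p).$$

For $r\in\bigcup_\lambda P_\lambda$ take independent random variables $\eta_r$ and $c_r$ as follows. The variable $\eta_r\in\{0,\pm1\}$ is symmetric with $\mathbb P(\eta_r\ne0)=\delta_r$. The variable $c_r$ is uniform on the $2^{r-2}$ integers of $(5\cdot2^{r-3},7\cdot2^{r-3}]$. Put
$$D_N=\sum_r\eta_r\varphi_r(N-c_r),\qquad X_N=D_N-D_{N-1}.$$
The $r$-th term vanishes unless $2^{r-1}<N<2^r$. Hence $|X_N|\le1$ by Lemma 4(3), and $\mathbb EX_N=0$.

At most two values of $r$ contribute to $D_n-D_m$. Each contributes $L^p$ norm at most
$$(4\delta_r2^{-r})^{1/p}\|\nabla_{n-m}\varphi_r\|_{\ell^p}\le C\omega(n-m),$$
by Lemma 4(2) and (7). So this is a $(p,\omega)$-system.

By the second Borel–Cantelli lemma, a.s. infinitely many $\eta_r$ are non-zero. For such an $r\in P_\lambda$ we have $|D_{c_r}|=\lambda H_r\ge\lambda H(c_r)$. Each $P_\lambda$ is finite, so the limsup is infinite. ∎

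Call a real random sequence $(Y_n)$ a *Bessel sequence* if, for some $A$ and all finitely supported real $(a_n)$,
$$\mathbb E\Big(\sum a_nY_n\Big)^2\le A\sum a_n^2.$$

**Addendum A.** *If (L) fails, there is a Bessel sequence $Y$ with $|Y_n|\le1$, having the same law as $-Y$, such that $\limsup|\sum_{n\le N}Y_n|/H(N)=\infty$ a.s.*

*Proof.* Take the sequence $(X_n)$ above with $p=2$ and $\omega(t)=\sqrt t$. Different $r$ give orthogonal contributions. By Parseval and Lemma 4(4), the $r$-th contribution to $\mathbb E(\sum a_nX_n)^2$ is at most
$$4w_r^2\,\|\widehat{\nabla_1\varphi_r}\|_\infty^2\sum_{2^{r-1}<n\le2^r}a_n^2\le C\sum_{2^{r-1}<n\le2^r}a_n^2 .$$
Summing over $r$ gives the Bessel bound. ∎

## 6. Proof of Theorem 2(b)

**Lemma 5 (allocation of levels).** Suppose (2) fails. For all $A>0$ and $r_0$ there are a finite set $P$ of non-negligible indices $r\ge r_0$ and *pairwise disjoint* non-empty sets $J_r\subset I_r$, for $r\in P$, such that
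$$\sum_{r\in P}2^r\big(b(J_r)/H_r\big)^p\ge A.$$

*Proof.* If $(\tau_r)$ is unbounded, then by (F3) a single index with $J_r=I_r$ suffices. So assume it is bounded. In the one-sided case, use (F2) to increase $r_0$ so that $\sigma_r\ge r/(p+2)$ for $r\ge r_0$.

Delete the negligible indices and those below $r_0$. The series (2) still diverges. From each remaining non-empty cell choose a representative $r$ whose $\tau_r$ is at least half the supremum over that cell. Write $k(r)=\lfloor\log_2r\rfloor$ and $l(r)=\lfloor\log_2B_r\rfloor$. In the unrestricted case put $k(r)=0$ instead. Distinct representatives have distinct pairs $(k,l)$.

Fix an integer $q\ge3$ with $2^q\ge2(p+2)$. Keep only the representatives for which $(k,l)$ lies in one residue class modulo $q$, chosen so that $\sum\tau_r$ still diverges.

In the one-sided case, $I_r\subset[2^{k(r)}/(p+2),\,2^{k(r)+1})$. So kept intervals with different values of $k$ are disjoint.

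Obtain $J_r$ from $I_r$ by deleting all kept intervals $I_{r'}$ with $k(r')=k(r)$ and $l(r')<l(r)$. The sets $J_r$ are pairwise disjoint. The $b$-mass deleted from $I_r$ is at most
$$\sum_{i\ge1}2^{l(r)+1-iq}\le\tfrac27\,2^{l(r)}\le B_r/2.$$
Thus $2^r(b(J_r)/H_r)^p\ge2^{-p}\tau_r$, and a large enough finite subfamily works. ∎

We now prove the theorem. Let $T$ be the given transformation and $\mu$ its invariant measure.

**Step 1: one tower.** Fix an integer $\lambda\ge1$. Apply Lemma 5 with $A=\lambda^{2p}$, and with $r_0$ so large that $\lambda H_r\le2^{r-3}$ for all non-negligible $r\ge r_0$. Let $w_r$ and $\varphi_r$ be the weight and peak for $(r,J_r,\lambda)$. Then $\sum_{r\in P}2^rw_r^p\ge1$. Choose numbers $0<\delta_r\le2^rw_r^p$ with $\sum_{r\in P}\delta_r=1$.

Let $h=2^{\max P}$. Rokhlin's lemma gives a set $E$ such that $E,TE,\dots,T^{h-1}E$ are disjoint and $h\mu(E)\ge1/2$. Split $E$ into sets $E_r'$ of measure $\delta_r\mu(E)$, and put
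$$E_r=\bigcup_{0\le i<h2^{-r}}T^{i2^r}E_r'.$$
The sets $T^jE_r$, for $r\in P$ and $0\le j<2^r$, partition the tower. Moreover $\mu(E_r)\le\delta_r2^{-r}\le w_r^p$.

Put $\psi_r(j)=\varphi_r(j-3\cdot2^{r-2})$. Both $\psi_r$ and $\nabla_1\psi_r$ are supported in $[0,2^r)$. Define
$$u_r=\sum_j\psi_r(j)1_{T^jE_r},\qquad f^{[\lambda]}=\sum_{r\in P}(u_r\circ T-u_r).$$
For $n\ge1$,
$$u_r\circ T^n-u_r=\sum_{j\in\mathbb Z}\nabla_n\psi_r(j)\,1_{T^jE_r}. \tag{8}$$
At any point at most two terms of (8) are non-zero, since the relevant $j$ lie in two intervals of length $2^r$. So the $L^p$ norm of (8) is at most $2w_r\|\nabla_n\varphi_r\|_{\ell^p}$.

Now use Lemma 4(2), the disjointness of the sets $J_r$, and the regularity of $\omega$. These give
$$\|S_nf^{[\lambda]}\|_p\le C\sum_{s\ge0}\omega(2^s)\min(1,n2^{-s})\le C\omega(n), \tag{9}$$
with $C$ independent of $\lambda$. In the one-sided case, (8) with $n=1$ and Lemma 4(3) give $|f^{[\lambda]}|\le1$.

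Let $\Omega_\lambda$ be the union of the sets $T^jE_r$ with $r\in P$ and $0\le j<2^{r-1}$. Then $\mu(\Omega_\lambda)\ge1/4$. For $x$ in such a set put $N=3\cdot2^{r-2}-j$. Then $1\le N\le2^r$ and
$$S_Nf^{[\lambda]}(x)=\psi_r(j+N)-\psi_r(j)=\lambda H_r\ge\lambda H(N). \tag{10}$$

**Step 2: summing the towers.** Let $(\epsilon_m)$ be independent fair signs and put
$$f=\sum_{m\ge1}\epsilon_m2^{-m}f^{[4^m]}.$$
By (9), the series converges absolutely a.e. and in $L^p$, and $\|S_nf\|_p\le C\omega(n)$ for every choice of signs. In the one-sided case $|f|\le1$.

Fix $x\in\Omega_{4^m}$ and let $N$ be as in (10). Flipping $\epsilon_m$ changes $S_Nf(x)$ by at least $2^{m+1}H(N)$. Hence $|S_Nf(x)|\ge2^mH(N)$ with probability at least $1/2$ over the signs.

The decreasing sets
$$\{(x,\epsilon):\ \sup_N|S_Nf(x)|/H(N)\ge2^m\}$$
therefore all have product measure at least $1/8$, and so does their intersection. By Fubini we can fix signs for which
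$$Q=\{x:\ \sup_N|S_Nf(x)|/H(N)=\infty\}$$
has positive measure.

Since $H\ge1$ is non-decreasing,
$$\frac{|S_Nf(Tx)|}{H(N)}\ge\frac{|S_{N+1}f(x)|}{H(N+1)}-|f(x)|.$$
Thus $Q\subset T^{-1}Q$, and ergodicity gives $\mu(Q)=1$. ∎

**Addendum B.** *If (S) fails, there is a strictly stationary sequence $(Y_n)_{n\in\mathbb Z}$ that has all the properties in Addendum A and is a factor of an i.i.d. process.*

*Proof.* Carry out Step 1 in the one-sided case, with $p=2$, $\omega(t)=\sqrt t$ and $T$ a two-sided Bernoulli shift. Write $P_m,E_{m,r},J_{m,r},\psi_{m,r}$ for the objects obtained with $\lambda=4^m$. Take fair signs $\epsilon_{m,c}$ $(m\ge1,\ c\in\mathbb Z)$, independent of each other and of $x$. Put
$$Y_n=\sum_{m\ge1}2^{-m}\sum_{c\in\mathbb Z}\epsilon_{m,c}\sum_{r\in P_m}1_{E_{m,r}}(T^cx)\,\nabla_1\psi_{m,r}(n-c).$$
For each $m$ at most one pair $(c,r)$ contributes, so $|Y_n|\le1$. The sequence is symmetric and is a stationary factor of an i.i.d. process.

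For fixed $m$ the sets $E_{m,r}$ are disjoint. Orthogonality of the signs and Parseval give
$$\mathbb E\Big(\sum a_nY_n\Big)^2=\sum_m4^{-m}\int_{-\pi}^{\pi}|\widehat a(\xi)|^2\sum_{r\in P_m}\mu(E_{m,r})\,|\widehat{\nabla_1\psi_{m,r}}(\xi)|^2\,\frac{d\xi}{2\pi}.$$
By Lemma 4(4) and the disjointness of the sets $J_{m,r}$ for fixed $m$, the inner sum is at most $C(\sum_s\kappa(2^s|\xi|))^2\le16C$. So $Y$ is a Bessel sequence.

For $x\in\Omega_{4^m}$ and $j,N$ as in (10), the coefficient of $\epsilon_{m,-j}$ in $Y_0+\dots+Y_{N-1}$ is at least $2^mH(N)$. The sign-flipping and ergodicity arguments of Step 2 now apply on the product Bernoulli shift. They give $\limsup|Y_0+\dots+Y_{N-1}|/H(N)=\infty$ a.s. By stationarity the same holds for $Y_1+\dots+Y_N$. ∎

## 7. Proof of Theorem 3

The next lemma turns a bounded Bessel sequence into a triplewise independent sequence with prescribed marginals.

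**Lemma 6.** Let $Y$ be a Bessel sequence with $|Y_n|\le1$ and the same law as $-Y$. Let $\nu_n$ be probability laws on standard Borel spaces. Let $v_n$ be real functions with
$$\int v_n\,d\nu_n=0,\qquad\int v_n^2\,d\nu_n\le C,\qquad\int|v_n|\,d\nu_n\ge c_0>0.$$
Suppose that $H(t)\ge\sqrt t$ and $\limsup|\sum_{n=1}^NY_n|/H(N)=\infty$ a.s.

Then there are triplewise independent variables $V_n$ with laws $\nu_n$ such that
$$\limsup_N\Big|\sum_{n=1}^Nv_n(V_n)\Big|\Big/H(N)=\infty\quad\text{a.s.}$$
If $Y$ is a stationary factor of an i.i.d. process and $(\nu_n,v_n)$ does not depend on $n$, then $V$ can be taken to be such a factor too.

*Proof.* **Cancelling the correlations.** Let $A\ge1$ be a Bessel constant for $Y$. Let $\Gamma$ be the covariance matrix of $Y$ with its diagonal replaced by zero. It is the difference of two operators on $\ell^2$ lying between $0$ and $A\,\mathrm{Id}$, so $\|\Gamma\|\le A$. Put $\eta=1/(2A)$.

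The entrywise product of two matrices is a compression of their tensor product. Its operator norm is therefore at most the product of their norms. By the power series of the sine, the matrix
$$\Sigma_{mn}=\sin(\pi\eta\Gamma_{mn}/2)$$
has operator norm at most $\sinh(\pi/4)<1$. Hence $\mathrm{Id}-\Sigma$ is positive definite with unit diagonal.

Let $(\zeta_n)$ be a centred Gaussian sequence with this covariance, independent of $Y$. For $m\ne n$, the classical arcsine identity gives
$$\mathbb E[\operatorname{sgn}\zeta_m\operatorname{sgn}\zeta_n]=\tfrac2\pi\arcsin(-\Sigma_{mn})=-\eta\Gamma_{mn}.$$
Put
$$U_n=\tfrac12\big(\sqrt\eta\,Y_n+\operatorname{sgn}\zeta_n\big).$$
Then $|U_n|\le1$ and $\mathbb EU_mU_n=0$ for $m\ne n$. Also $U$ has the same law as $-U$. So every product of one, two or three of the $U_n$, with distinct indices, has mean zero.

**Imposing the marginals.** Put
$$\chi_n=\frac{c_0\big(\operatorname{sgn}v_n-\int\operatorname{sgn}v_n\,d\nu_n\big)}{2\int|v_n|\,d\nu_n}.$$
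Then $|\chi_n|\le1$, $\int\chi_n\,d\nu_n=0$ and $\int\chi_nv_n\,d\nu_n=c_0/2$.

Conditionally on $(Y,\zeta)$, draw the $V_n$ independently with laws $(1+U_n\chi_n)\nu_n$. For three distinct indices, the joint density of the corresponding variables with respect to the product of their $\nu_n$ is
$$\mathbb E\prod\big(1+U_n\chi_n(x_n)\big)=1.$$
So the $V_n$ are triplewise independent with laws $\nu_n$.

**Divergence.** The conditional mean of $v_n(V_n)$ is $c_0U_n/2$. Hence
$$\sum_{n=1}^Nv_n(V_n)=\frac{c_0\sqrt\eta}4\sum_{n=1}^NY_n+R_N,$$
where
$$R_N=\frac{c_0}4\sum_{n=1}^N\operatorname{sgn}\zeta_n+\sum_{n=1}^N\Big(v_n(V_n)-\frac{c_0}2U_n\Big).$$
The first sum in $R_N$ is independent of $Y$ and has second moment at most $(1+\eta A)N$. Given $(Y,\zeta)$, the terms of the second sum are independent and centred, with variances at most $2C$. Therefore $\mathbb E(R_N^2\mid Y)\le C'N$.

Condition on $Y$, and choose $N_i\to\infty$ with $|\sum_{n=1}^{N_i}Y_n|/H(N_i)\to\infty$. Since $H(t)\ge\sqrt t$, Fatou's lemma gives $\liminf_i|R_{N_i}|/H(N_i)<\infty$ a.s. This proves the divergence.

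**Stationarity.** If $Y$ is stationary, then $\mathrm{Id}-\Sigma$ is a bounded positive convolution operator on $\ell^2(\mathbb Z)$. So $\zeta$ has a bounded spectral density and can be realized as a moving average of i.i.d. Gaussians. Generate $V_n$ by a fixed measurable function of $U_n$ and a fresh independent uniform variable. Then $V$ is a stationary factor of an i.i.d. process. ∎

### Sufficiency in Theorem 3

Part (b) is the unrestricted case of Theorem 2(a), with $p=2$ and $\omega(t)=\sqrt t$.

For part (a), put $g_k=\pi_k(1-\pi_k)$ and
$$X_k'=\tfrac12(1_{A_k}-\pi_k)1_{\{\pi_k\le1/2\}},\qquad X_k''=\tfrac12(\pi_k-1_{A_k})1_{\{\pi_k>1/2\}}.$$
Both are at least $-g_k$. By pairwise independence, both sequences form $(2,\sqrt t)$-systems. Apply Theorem 1(a) to each and subtract.

### Necessity in Theorem 3

Failure of (L), or of (S), persists when $H(t)$ is replaced by $\max(H(t),\sqrt t)$. Indeed, either only finitely many $H_r$ change, or the new ratio $2^rr^2/H_r^2$ equals $r^2$ infinitely often. So we may assume $H(t)\ge\sqrt t$.

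For part (b), apply Addendum B and then Lemma 6 with $\nu_n=\nu$ and $v_n(x)=x$.

For part (a), note that each $g_k\le1/4$. Split $\mathbb N$ into consecutive blocks $(N_{j-1},N_j]$ on each of which the sum of the $g_k$ lies in $[1,5/4]$. Let $\nu_j$ be the law of a vector of *independent* indicators with the probabilities $\pi_k$ from the $j$-th block. Let $v_j$ be the centred sum of its coordinates. Then
$$1\le\int v_j^2\,d\nu_j\le\tfrac54,\qquad\int v_j^4\,d\nu_j\le3\big(\tfrac54\big)^2+\tfrac54<6.$$
By Hölder's inequality, $\int|v_j|\,d\nu_j\ge6^{-1/2}$.

Condition (L) also fails for $t\mapsto H(2t)$. Apply Addendum A and Lemma 6 to this function, and let the coordinates of the resulting vectors $V_j$ be the indicators $1_{A_k}$.

Any three of these events involve at most three vectors. Those vectors are independent and have independent coordinates. So the events are triplewise independent, with $\mathbb P(A_k)=\pi_k$.

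Finally, $\Phi(N_j)\le2j$, so
$$\limsup_j\frac{|\sum_{k\le N_j}(1_{A_k}-\pi_k)|}{H(\Phi(N_j))}\ge\limsup_j\frac{|\sum_{i\le j}v_i(V_i)|}{H(2j)}=\infty\quad\text{a.s.}$$
This completes the proof. ∎
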